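# Throughput and Attractiveness of Loss Queues in Tandem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary stream of customers passes through $k$ exponential single-server queues in series. Each queue holds at most $b\ge2$ customers, and a customer who finds a queue full is lost. We prove that for every nonempty input the throughput is asymptotic to $\sqrt{3\sqrt3\log k/(8\pi k)}$ if $b=2$, and to $(g_b/(bk))^{1/b}$ if $b\ge3$, where $g_b$ is the Green function of a system of $b+1$ customers. The rescaled output converges to a Poisson process. We also find the limiting loss probability at critical load. The proof compares the loss system with stationary lossless systems, using exit points and the relation between queues in series and random matrices.

**MSC:** 60K25, 60K35.

## 1 Introduction

Long lines of exponential queues are well understood when waiting room is unlimited. Burke's theorem says that a Poisson input gives a Poisson output. Mountford and Prabhakar [11] proved that an ergodic input of rate less than the service rate is attracted to this fixed point as it moves down the line.

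With finite waiting room and losses, the number of customers is not conserved and the stationary law has no product form. The basic questions are then how much traffic survives $k$ nodes, and what the surviving traffic looks like. For nodes with no waiting room, Momčilović and Squillante [10] found the maximal throughput and the critical load, both of order $k^{-1/2}$. In that case customers behave as coalescing random walks. This description fails as soon as one customer can wait for another. Here we answer both questions for every positive size of the waiting room.

Fix an integer $b\ge2$ and put $m=b+1$. An *input* is a stationary simple point process $A$ on $\mathbb R$ of finite intensity $\iota(A)$. Let $S_1,S_2,\dots$ be rate one Poisson processes of service marks, independent of each other and of the input. Node $j$ serves customers in order of arrival and releases one at each mark of $S_j$ at which it is nonempty. An arrival that finds $b$ customers, including the one in service, is lost. Almost surely there are, arbitrarily far in the past, $b$ consecutive marks with no arrival between them. These empty the node, so its evolution is uniquely defined.

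Write $A_k=\Phi^kA$ for the departure process of node $k$. The *throughput* is $\theta_k=\iota(A_k)$. A saturated source corresponds to a rate one Poisson input.

To state the result, put $m$ customers in the first node of an otherwise empty line with unlimited waiting room. Let $u_n$ be the probability that at some time they are all in node $n+1$. Set

$$g(x)=\sum_{0\le n\le x}u_n,\qquad g_b=g(\infty).$$

We will see that $g_b<\infty$ for $b\ge3$.

**Theorem 1.1.** *For every almost surely nonempty input, as $k\to\infty$,*

$$\theta_k\sim\begin{cases}\left(\dfrac{3\sqrt3\,\log k}{8\pi k}\right)^{1/2},& b=2,\\[3mm] \left(\dfrac{g_b}{bk}\right)^{1/b},& b\ge3.\end{cases}$$

*The supremum of $\theta_k$ over all inputs has the same asymptotics. Moreover, $A_k$ has a stationary coupling with a Poisson process of rate $\theta_k$ in which their symmetric difference has intensity $o(\theta_k)$. In particular, $\{\theta_kt:t\in A_k\}$ converges in law to a rate one Poisson process.*

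The closest earlier work with $b\ge2$ is that of Choi and Momčilović [6]. They study an asymptotic approximation of the critical load, at which the loss probability stays away from $0$ and $1$, and point out that it changes character between $b=1$ and $b>1$. We cite this work from memory and claim no priority for the orders of magnitude of that load. We know of no earlier proof of the throughput asymptotics or of the Poisson limit.

The problem also resembles the reaction $mA\to(m-1)A$ in one dimension, with the node index as time. For independently diffusing particles, the exponent $1/(m-1)$ and the logarithm at $m=3$ are predicted by renormalization [9]. Van den Berg and Kesten [2] and Stephenson [12] justified, in high dimensions, rate equations corrected by an escape probability. We obtain an equation of this kind. In our setting customers also delay one another, and this interaction does not vanish under diffusive scaling.

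### 1.1 Contribution

The main step is Theorem 3.2. It says that a Poisson input of small rate $\lambda$ stays close to a Poisson process, whose rate follows the equation

$$\frac{d\lambda}{dk}=-\frac{\lambda^{b+1}}{g(\lambda^{-2})}.$$

This gives the loss probability throughout the critical window (Corollary 3.3).

To prove it, we first find the loss rate over about $\lambda^{-2}$ nodes by reversing time at a crowded node. We then show that losses are spread evenly enough for the counting function of the survivors to stay comparable to that of a thinned Poisson process. Finally we turn this comparison of counts into an inclusion of point processes. For that step we use the local comparison of exit points from Cator, López and Pimentel [5, Section 4.2], in a form that allows a growing additive error and a vanishing density. Exit points are located by comparison with nearby stationary systems, as in [4, 5].

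To reach arbitrary inputs, we use thinning for the lower bound. The upper bound starts from a counting argument in the spirit of Bramson and Griffeath [3].

### 1.2 Structure of the paper

Section 2 recalls the facts we need about lossless queues. Section 3 introduces the coupling and states the result for Poisson inputs. Section 4 contains the proofs: return probabilities in Subsection 4.1, local comparison in Subsection 4.2, loss estimates in Subsection 4.3, and the two theorems in Subsections 4.4 and 4.5.

## 2 The lossless models

Write $\Psi^nA$ for the output of $n$ nodes with unlimited waiting room. We apply $\Psi$ only to inputs whose asymptotic density is almost surely less than one.

Let $\Pi_0$ be Poisson of rate $\lambda\le1/2$, let $\Pi_j=\Psi^j\Pi_0$, and let $Q_j(t)$ be the number of customers in node $j$. We call this the *stationary system*. The theorems of Burke and Reich give the following facts [8, Chapter 2].

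- **(B1)** Each $\Pi_j$ is Poisson of rate $\lambda$. Also $\mathbb P(Q_j(t)\ge i)=\lambda^i$, and $Q_j(t)$ is independent of the departures from node $j$ before $t$.
- **(B2)** The law of finitely many consecutive nodes is unchanged when time and the order of the nodes are both reversed.
- **(B3)** Under the Palm law of $\Pi_0$, the successive sojourn times of the customer at the origin are independent exponentials of rate $1-\lambda$.

Node $j$ is *crowded* at time $t$ if $Q_j(t)\ge m$. An *overflow* is an arrival in the stationary system that finds at least $b$ customers. The overflows at each node have intensity $\lambda^m$.

The *position* of anything that happens in node $j$ at time $t$ is $t-j$. Let $\xi$ be the largest distance between a customer's position and its initial position while it is in nodes $1,\dots,h$. By (B3) and Doob's inequality, under the Palm law,

$$\mathbb E\xi^2\le C_Kh\qquad\text{for }1\le h\le K\lambda^{-2}.\tag{2.1}$$

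Lossless queues have two descriptions by passage times. For the first, let $H^A_0$ be the counting function of $A$, with $H^A_0(0)=0$, and label customers by its values. Let $H^A_n(t)$ be the largest label that has left node $n$ by time $t$. Iterating the formula $Q(t)=\sup_{s\le t}\{A(s,t]-S(s,t]\}$ gives

$$H^A_n(t)=\min_{z\le t}\{H^A_0(z)+F(z,t)\},\qquad F(z,t)=\min_{z=s_0\le\dots\le s_n=t}\sum_{j=1}^nS_j(s_{j-1},s_j].\tag{2.2}$$

A minimizing $z$ is an *exit point* of $A$ at $t$.

For the second, let $\sigma_{i,j}$ be the service time of customer $i$ at node $j$. These are independent rate one exponentials, independent of the input. The same holds in the loss system, if we supply independent variables for services that never take place. In the absence of losses, the departure times satisfy

$$T_i(j)=\max\{T_i(j-1),T_{i-1}(j)\}+\sigma_{i,j}.\tag{2.3}$$

Let $G(\mathbf x,\mathbf y)$ be the largest sum of the $\sigma$'s along an up-right lattice path from $\mathbf x$ to $\mathbf y$. A *packed group* consists of $m$ customers placed in node 1 of an empty lossless line at time $0$. Its $i$-th member leaves node $n$ at time $G_i(n)=G((1,1),(i,n))$. Doob's inequality, applied to each row, gives

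$$\mathbb E\max_{i\le m,\ j\le n}|G_i(j)-j|^2\le Cn.\tag{2.4}$$

Let $X$ be an $m\times n$ matrix of independent standard complex Gaussians, and put $W=XX^*$. Then $(G_i(n))_{i\le m}$ has the law of the vector of largest eigenvalues of the $i\times i$ upper left corners of $W$. This is the transposed form of [7, Theorem 1.1], in the case credited there to Defosseux and to Forrester and Rains. For a GUE matrix the corresponding vector has a density, since given the spectrum the corner spectra are uniform on the interlacing polytope [1].

## 3 Convergence of the loss model

### 3.1 The basic coupling

We run all systems with the same marks. Inputs considered together are always jointly stationary and independent of the marks.

**Lemma 3.1.** *If $A\subset A'$, then $\Phi^nA\subset\Phi^nA'$ and $\Phi^nA\subset\Psi^nA\subset\Psi^nA'$, and the queue lengths are ordered accordingly. Whenever the system fed by $A$ has a loss, the one fed by $A'$ has a loss at the same node and time. If $A\subset\Pi_0$, every loss occurs at an overflow.*

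**Proof:** The maps $q\mapsto(q-1)_+$, $q\mapsto\min(q+1,b)$ and $q\mapsto q+1$ are nondecreasing, and the second is at most the third. So the order of the queue lengths at one node is preserved. This gives the claims for one node, and induction gives the rest. ∎

Define

$$\Delta(A,A')=\inf\iota(A\setminus A'),$$

where the infimum is over stationary couplings. Gluing two couplings conditionally independently shows that $\Delta$ satisfies the triangle inequality. Also

$$\Delta(A,A')-\Delta(A',A)=\iota(A)-\iota(A').\tag{3.1}$$

By Lemma 3.1,

$$\iota(\Phi^nA\setminus\Phi^nA')\le\iota(\Phi^nA)-\iota(\Phi^n(A\cap A'))\le\iota(A)-\iota(A\cap A').$$

Hence

$$\Delta(\Phi^nA,\Phi^nA')\le\Delta(A,A').\tag{3.2}$$

The same holds for $\Psi$, which preserves intensity. In that case the contraction is classical (see [11]).

### 3.2 Poisson inputs and the critical load

Let $\mathcal P_\lambda$ denote a Poisson process of rate $\lambda$, and define

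$$\tau(\lambda)=\lambda^{-b}g(\lambda^{-2}),\qquad \rho(\lambda)=\frac{\lambda}{\tau(\lambda)},\qquad \lambda_k^*=\left(\frac{g(k)}{bk}\right)^{1/b}.$$

We usually omit the argument $\lambda$. Lemma 4.1 below shows that $\lambda_k^*$ is asymptotic to the expression in Theorem 1.1. It also gives

$$\lambda^2\tau(\lambda)\to\infty,\qquad \tau(x\lambda)\sim x^{-b}\tau(\lambda),\qquad \tau(\lambda_k^*)\sim bk.\tag{3.3}$$

Here $\lambda\to0$ or $k\to\infty$, and the second relation is locally uniform in $x>0$.

**Theorem 3.2.** *Let $\lambda\to0$ and $n/\tau(\lambda)\to\alpha\in[0,\infty)$. Put $f(\alpha)=(1+b\alpha)^{-1/b}$. Then*

$$\iota(\Phi^n\mathcal P_\lambda)=\lambda f(\alpha)+o(\lambda)\qquad\text{and}\qquad\Delta(\mathcal P_{\lambda f(\alpha)},\Phi^n\mathcal P_\lambda)=o(\lambda).$$

**Corollary 3.3.** *Feed $k$ nodes with a Poisson process of rate $x_k\lambda_k^*$, where $x_k\to x\in[0,\infty]$. Then the fraction of customers lost converges to $1-(1+x^b)^{-1/b}$.*

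For finite $x$ this is Theorem 3.2 with $\alpha=x^b/b$. For $x=\infty$ it follows from the uniform bound in Theorem 1.1.

## 4 Proofs

Constants may depend on $b$. In Subsections 4.2–4.4, $\lambda\to0$ along an arbitrary sequence and all inputs may depend on $\lambda$. By passing to subsequences, the estimates are therefore uniform over the inputs that satisfy their hypotheses, and over parameters in compact sets.

### 4.1 Return probabilities

**Lemma 4.1.** *We have $u_n\sim\kappa_bn^{-b/2}$, where $\kappa_b\in(0,\infty)$ and $\kappa_2=3\sqrt3/(4\pi)$. The vector $((G_i(n)-n)/\sqrt n)_{i\le m}$ converges in total variation to a law with a density.*

**Proof:** For $n\ge m$ the density of $W$ is proportional to $(\det W)^{n-m}e^{-\operatorname{tr}W}$. Write its eigenvalues as $n+\sqrt n\,x_i$, with $x_1>\dots>x_m$. The density of $x$ is proportional to

$$\prod_{i<j}(x_i-x_j)^2\prod_i(1+x_i/\sqrt n)_+^{n-m}e^{-\sqrt n\,x_i}.$$

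The factors in the last product are log-concave and converge to $e^{-x_i^2/2}$, so they are bounded by $Ce^{-|x_i|}$ for large $n$. By Scheffé's lemma and unitary invariance, $(W-nI)/\sqrt n$ converges in total variation to a GUE matrix. This proves the second claim.

Next,

$$u_n=\mathbb P(G_m(n)<G_1(n+1))=\mathbb E\,e^{-(G_m(n)-G_1(n))}.$$

By unitary invariance, $W_{11}$ is an average of the eigenvalues with weights that are uniform on the simplex and independent of the eigenvalues. Therefore

$$n^{b/2}u_n=b!\,\mathbb E\int_{y_i\ge0,\ \sum y_i\le\sqrt n}\exp\Big(-\sum_{i=2}^my_i(x_1-x_i)\Big)\,dy_2\cdots dy_m.$$

Dominated convergence gives the limit

$$\kappa_b=b!\ \mathbb E_{\rm GUE}\prod_{i=2}^m(x_1-x_i)^{-1}.$$

For $b=2$, take polar coordinates in the plane $x_1+x_2+x_3=0$. With $0<\varphi<\pi/3$, the differences $x_1-x_2$, $x_2-x_3$, $x_1-x_3$ are $\sqrt2\,r$ times $\sin\varphi$, $\sin(\frac\pi3-\varphi)$, $\sin(\frac\pi3+\varphi)$. These sines have product $\frac14\sin3\varphi$. So the density is proportional to $r^7e^{-r^2/2}\sin^23\varphi$, and $\mathbb Er^{-2}=1/6$. Hence

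$$\kappa_2=\frac16\cdot\frac6\pi\int_0^{\pi/3}4\sin3\varphi\,\sin\Big(\frac\pi3-\varphi\Big)\,d\varphi=\frac{3\sqrt3}{4\pi}.\qquad∎$$

Given $m$ consecutive customers, labelled $1,\dots,m$, let $O_j=\{T_m(j-1)<T_1(j)\}$ be the event that at some time they are all in node $j$.

**Lemma 4.2.**

*(a) In a lossless system,*

$$g(h')\,\mathbb P\Big(\bigcup_{j\le h}O_j\Big)\le\sum_{j\le h+h'}\mathbb P(O_j).$$

*(b) In the loss system, suppose that the $m$ customers arrive within an interval of length $r\ge1$. Given the input, one of them is lost in the first $2\lceil r^2\rceil$ nodes with probability at least $c\,r^2/\tau(1/r)$.*

**Proof:** For $n\ge1$ let

$$U_{j,n}=\Big\{G((2,l),(m,j+n-1))<\sum_{l<l'\le j+n}\sigma_{1,l'}\ \text{ for all }j\le l<j+n\Big\}.$$

On $O_j$, the recursion (2.3) gives

$$T_m(j+n-1)=\max_{j\le l<j+n}\{T_1(l)+G((2,l),(m,j+n-1))\}.$$

Since $T_1(l)-T_1(l-1)\ge\sigma_{1,l}$, it follows that $O_j\cap U_{j,n}\subset O_j\cap O_{j+n}$. Equality holds when there is nobody ahead of customer 1. In particular $\mathbb P(U_{j,n})=u_n$. The event $U_{j,n}$ is independent of $O_1,\dots,O_j$, because it involves other service times. Decomposing according to the first $j$ for which $O_j$ occurs proves (a).

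For (b), first run the $m$ customers by themselves without losses, and put $N=\lceil r^2\rceil$. For $N<j\le2N$,

$$O_j\supset U_{1,j-1}\cap\Big\{r+G((2,1),(m,j-1))<\sum_{l\le j}\sigma_{1,l}\Big\}.$$

The second event has probability at least $c$, by (2.4) and the central limit theorem for row 1. Both events increase in the variables of row 1 and decrease in the others. Harris' inequality gives $\mathbb P(O_j)\ge cu_{j-1}$. By the equality case above, the expected number of the events $O_1,\dots,O_{2N}$ that occur is at most $g(2N)\,\mathbb P(\bigcup_{j\le2N}O_j)$. So

$$\mathbb P\Big(\bigcup_{j\le2N}O_j\Big)\ge\frac{cN^{1-b/2}}{g(2N)}\ge\frac{c'r^2}{\tau(1/r)}.$$

Now use the same service times in the loss system. Suppose that $O_j$ occurs and that none of the $m$ customers is lost in nodes $1,\dots,j$. Let $\hat T_i$ be their actual departure times. The delay $\hat T_1(l)-T_1(l)$ is nonnegative and nondecreasing in $l$. By (2.3),

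$$\hat T_m(j-1)\le T_m(j-1)+\hat T_1(j)-T_1(j)<\hat T_1(j).$$

Thus customer $m$ finds node $j$ full, which is a contradiction. ∎

### 4.2 Exit points and local comparison

Write $P\preceq_DA$ if $P(s,t]\le A(s,t]+D$ for all $s<t$. The next lemma adapts the two comparison lemmas of [5, Section 4.2].

**Lemma 4.3.**

*(a) Let $s<t$. If $A$ has an exit point $z$ at $t$, and $P$ has an exit point $z'\ge z$ at $s$, then $\Psi^nP(s,t]\le\Psi^nA(s,t]$.*

*(b) If $P\preceq_DA$ with $D\ge0$, then $\Psi^nP\preceq_D\Psi^nA$.*

**Proof:** The cost of a sequence $(s_j)$ in (2.2) is a sum of functions of single coordinates. Replacing two sequences by their coordinatewise minimum and maximum therefore preserves the total cost. Hence

$$F(z,t)+F(z',s)\ge F(z,s)+F(z',t).$$

Adding $H_0^A(z)+H^P_0(z')$ gives $H^A_n(t)+H^P_n(s)\ge H^A_n(s)+H^P_n(t)$, which is (a).

For (b), it remains to treat $z'<z$. By (2.2),

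$$H^P_n(t)-H^A_n(t)\le H^P_0(z)-H^A_0(z),\qquad H^P_n(s)-H^A_n(s)\ge H^P_0(z')-H^A_0(z').$$

Subtracting gives the claim. ∎

**Lemma 4.4.** *Fix $\delta\in(0,1/2)$ and suppose that $N=n\lambda^2\to\infty$. Let $P$ be Poisson of rate $\lambda$, and suppose that $P\preceq_DA$ almost surely, with $D\le\delta^2N/2$. Then*

$$\Delta(\mathcal P_{(1-2\delta)\lambda},\Psi^nA)=o(\lambda).$$

**Proof:** By independent thinning, construct $P=P^0\supset P^1\supset P^2$ with rates $\mu_i=(1-i\delta)\lambda$. Write $H^i$ for $H^{P^i}$, and let $J=[n,n+1/\lambda]$. We claim that, in probability,

$$\sup_{t\in J}|H^i_n(t)+n\mu_i^2|=o(N).\tag{4.1}$$

The customer of $P^i$ with label $\lfloor-n\mu_i^2\pm\eta N\rfloor$ arrives at time $-n\mu_i\pm\eta N/\mu_i+o(n\lambda)$. By (B3), it spends $n+n\mu_i+o(n\lambda)$ in the line. Both errors are in probability. We may use (B3) because the stationary law of the gaps has a density of second moment $2$ with respect to their Palm law. So, with probability tending to one, one of these two customers leaves before $J$ and the other after it. As $\eta>0$ is arbitrary, (4.1) follows.

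Put $z_0=-2n\mu_1$. Then $H^i_0(z_0)=\mu_iz_0+o(N)$ in probability. The functions $H^0_0-H^1_0$ and $H^1_0-H^2_0$ are nondecreasing. Hence, uniformly in $t\in J$ and $z_0\le z\le t$,

$$H^0_0(z)+F(z,t)-H^0_n(t)\ge(H^0_0-H^1_0)(z_0)+H^1_n(t)-H^0_n(t)=\delta^2N+o(N).\tag{4.2}$$

Similarly, uniformly in $t\in J$ and $z\le z_0$,

$$H^2_0(z)+F(z,t)-H^2_n(t)\ge-(H^1_0-H^2_0)(z_0)+H^1_n(t)-H^2_n(t)=\delta^2N+o(N).\tag{4.3}$$

Let $E$ be the event that both lower bounds exceed $D$ for all $t\in J$. Its probability tends to one.

On $E$, for each $t\in J$, the exit points of $P^2$ lie to the right of $z_0$, and $P^0$ has an exit point $z'<z_0$. For $z\ge z_0$, the relation $P^0\preceq_DA$ and (4.2) give

$$H^A_0(z)+F(z,t)>H^A_0(z')+F(z',t).$$

So the exit points of $A$ lie to the left of $z_0$. By Lemma 4.3(a), $\Psi^nP^2\subset\Psi^nA$ in the interior of $J$. By (B1) and the Cauchy–Schwarz inequality,

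$$\iota(\Psi^nP^2\setminus\Psi^nA)\le\lambda\,\mathbb E\big[\Psi^nP^2(J)\mathbf 1_{E^c}\big]=o(\lambda).\qquad∎$$

By *cells* of length $r$ we mean the intervals of a grid of mesh $r$ with a uniform random offset.

**Corollary 4.5.** *Let $R$ have exactly $b$ points in each cell of length $b/\lambda$. If $n\lambda^2\to\infty$, then $\Delta(\Psi^nR,\mathcal P_\lambda)=o(\lambda)$.*

**Proof:** Group the cells, in a stationary way, into blocks of $L=\lceil\lambda\sqrt n\rceil$ cells. Let $P$ be an independent Poisson process of rate $\lambda$. Let $Y$ consist of its points beyond the first $bL$ in each block. Then $\iota(Y)\le\lambda/\sqrt{bL}$ and $P\preceq_{2bL}R\cup Y$. Lemma 4.4, with $\delta$ arbitrarily small, and (3.2) give $\Delta(\mathcal P_\lambda,\Psi^nR)=o(\lambda)$. Now apply (3.1). ∎

### 4.3 Losses at low density

A group of consecutive customers is *alone* at a node if nobody else is there between the arrival of its first member and the departure of its last. For a packed group at node 1, this period starts at time $0$.

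**Lemma 4.6.** *Let $1\le n\le\lambda^{-2}$. Condition the stationary system on $Q_1(0)\ge m$, or take its Palm law at an overflow of node 1 at time $0$. Observe node 1 after time $0$, and observe its departures and nodes $2,\dots,n$ at all times.*

*This system can be coupled with a stationary system and an independent packed group so that, with probability at least $1-C\lambda\sqrt n$, it is their superposition and the group is alone at nodes $1,\dots,n$.*

**Proof:** In both cases, by (B1), $Q_1(0)-m$ has the stationary law and is independent of past departures and future arrivals. The observed part therefore has the law of a stationary system with $m$ customers added to node 1 at time $0$.

Run the stationary customers and the added group separately, with independent service times. If the group is alone in the superposition, then the superposition is the true evolution. For this to fail, some stationary customer must start within distance $\xi+\xi'$ of position $0$. Here $\xi$ is that customer's deviation, and $\xi'$ is the largest absolute position of the group. By Campbell's formula, (2.1) and (2.4), the expected number of such customers is at most $2\lambda\,\mathbb E(\xi+\xi')\le C\lambda\sqrt n$. ∎

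Let $\ell(n)=\lambda-\iota(\Phi^n\Pi_0)$, and put $h_0=\lfloor\lambda^{-2}/\log^4(1/\lambda)\rfloor$. In the rest of this subsection $h$ satisfies $h\lambda^2\to K\in(0,\infty)$. By (3.3), $h\rho=o(\lambda)$.

**Lemma 4.7.**

*(a) Uniformly in $n$, we have $\ell(n)\le(1+o(1))(n+h_0)\rho$.*

*(b) Let $I$ be an interval with $\lambda|I|\to\infty$. The probability that one of the nodes $1,\dots,h$ is crowded at a position in $I$ is at most $(1+o(1))h\rho|I|+o(1)$.*

**Proof:** Apply Lemma 4.2(a) to a typical customer and its $b$ predecessors, for which $\mathbb P(O_j)=\lambda^b$. Take $h'=\lfloor h_0/\log(1/\lambda)\rfloor$, so that $g(h')\sim g(\lambda^{-2})$. For $n\ge h_0$ we get

$$\iota(\text{customers who cause an overflow in nodes }1,\dots,n)\le(1+o(1))\,n\rho.\tag{4.4}$$

(a) Call an overflow at node $j$ *isolated* if it involves exactly $m$ customers and, from then on, they are alone at nodes $j,\dots,j+h_0-1$. By Lemma 4.6, the other overflows in nodes $1,\dots,h_0$ have intensity at most

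$$Ch_0\lambda^m\cdot\lambda\sqrt{h_0}=o(h_0\rho).$$

Charge each loss to the customer of the stationary system who causes the corresponding overflow. After a loss at an isolated overflow, at most $b$ customers of the loss system accompany the group. At each later node up to $h_0$ they find the node empty, and nobody joins them. So no further loss is charged to the same customer. It follows that all losses charged to one customer, except possibly the last, occur at overflows that are not isolated. By (4.4), $\ell(h_0)\le(1+o(1))h_0\rho$.

Since $\Phi^n\Pi_0\subset\Pi_n$, Lemma 3.1 shows that $\ell$ is subadditive. This proves (a).

(b) The last customer to have entered a crowded node caused an overflow there. Choose $a$ with $\lambda a\to\infty$ and $a=o(|I|)$. Customers who start within distance $a$ of $I$ are covered by (4.4). By (2.1), the expected number of other customers who visit $I$ is at most

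$$2\lambda\int_a^\infty\mathbb P(\xi\ge y)\,dy\le\frac{C_K}{\lambda a}\to0.\qquad∎$$

Fix $\varepsilon>0$ and put $w=\varepsilon/(h\rho)$, so that $\lambda w\to\infty$. Order overflows first by node and then by time. An overflow is *primary* if no earlier one has position within distance $w$ of its own. Primary overflows are thus more than $w$ apart.

**Lemma 4.8.** *Let $B\subset\Pi_0$ satisfy $\iota(\Pi_0\setminus B)=o(\lambda)$. For the input $B$, the losses at primary overflows in nodes $1,\dots,h$ have intensity at least $(1-e(\varepsilon)-o(1))h\rho$, where $e(\varepsilon)\to0$ as $\varepsilon\to0$.*

**Proof:** Fix a small $\beta>0$ and let $n=\lfloor\beta\lambda^{-2}\rfloor$. For $n<j\le h$, let $\mathbb P^*$ be the law conditioned on $Q_j(j)\ge m$. We will trace this crowded state back to a loss at a primary overflow.

*Step 1: the law of $\Pi_{j-n}$.* Reverse nodes $j-n+1,\dots,j$ by (B2), and apply Lemma 4.6. Except with probability $C\sqrt\beta$, these nodes (node $j$ up to time $j$) carry the superposition of a stationary system and a reversed packed group that is alone.

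By Lemma 4.1 there is $M=M(\beta)$ with the following property. Put

$$J=[j-n-M\sqrt n,\ j-n+M\sqrt n].$$

After discarding mass $\beta$, the law of the $m$ times at which the group enters node $j-n+1$ is supported on $J^m$ and has density at most $Mn^{-m/2}$. The multivariate Mecke formula then gives, for measurable $\phi$ with values in $[0,1]$,

$$\mathbb E^*\phi(\Pi_{j-n})\le C\sqrt\beta+M(\lambda\sqrt n)^{-m}\,\mathbb E\big[\Pi_{j-n}(J)^m\phi(\Pi_{j-n})\big].$$

Let $\mathcal F=\sigma(B,\Pi_0,S_1,\dots,S_{j-n})$. Given $\Pi_{j-n}$, the conditioning event is independent of $\mathcal F$. Take $\phi=\mathbb P(E\mid\Pi_{j-n})$ and use the Cauchy–Schwarz inequality. This gives

$$\mathbb P^*(E)\le C\sqrt\beta+C_\beta\,\mathbb P(E)^{1/2}\qquad\text{for all }E\in\mathcal F.\tag{4.5}$$

*Step 2: finding the loss.* Consider the following events.

1. The decomposition of Step 1 holds, the group enters at times in $J$, and its positions stay in $[-w,w]$.
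2. The stationary part of that decomposition is not crowded at any position in $[-2w,2w]$.
3. None of the nodes $1,\dots,j-n$ is crowded at a position in $[-2w,2w]$.
4. Every point of $\Pi_{j-n}\cap J$ belongs to $\Phi^{j-n}B$.

The first fails with probability at most $C\sqrt\beta+o(1)$, by Step 1 and (2.4). The second fails with probability at most $4\varepsilon+o(1)$, by Lemma 4.7(b). Under $\mathbb P$, the third fails with probability at most $4\varepsilon+o(1)$, and the fourth with probability at most

$$|J|\,\big(\iota(\Pi_0\setminus B)+\ell(h)\big)=o(1).$$

By (4.5), all four hold under $\mathbb P^*$ with probability at least $1-C\sqrt\beta-C_\beta\sqrt\varepsilon-o(1)$, uniformly in $j$.

When they hold, consider the first overflow formed by the group in nodes $j-n+1,\dots,j$. It exists because the group is together at node $j$. It is primary by events 1–3. By event 4, all $m$ members enter node $j-n+1$ in the loss system fed by $B$. Being alone, they move identically in both systems until this overflow. So a loss occurs there.

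*Step 3: counting.* At each loss at a primary overflow, start an auxiliary group of $m$ customers at that node and time. Run it in an otherwise empty lossless line, using the marks $S$. Let $V$ be the total time it spends all together in one node, counting its first $n$ nodes only.

Whether such a loss occurs is determined by the inputs, the marks of earlier nodes, and the earlier marks of the same node. The variable $V$ uses none of these. Each period together has mean one, so $V$ has conditional mean $g(n-1)\le g(\lambda^{-2})$.

Every crowded state treated in Step 2 lies in one of these periods. Writing $\nu$ for the intensity to be estimated, Campbell's formula gives

$$\nu\,g(\lambda^{-2})\ge(h-n)\,\lambda^m\big(1-C\sqrt\beta-C_\beta\sqrt\varepsilon-o(1)\big).$$

Choose $\beta$ small, and then $\varepsilon$ small. ∎

The next lemma says that the missing customers are evenly spread.

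**Lemma 4.9.** *Fix an integer $q\ge1$, and let $I$ be an interval of length $q/(h\rho)$. For any $B\subset\Pi_0$, the set $\Gamma=\Psi^hB\setminus\Phi^hB$ satisfies*

$$\mathbb E(\Gamma(I)-q)_+\le3\sqrt q+o(1).$$

**Proof:** By stationarity we may identify the points of $\Gamma$ with their positions. A *cut* is a pair of consecutive customers of the stationary system who never share any of the nodes $1,\dots,h$. Cuts divide the customers into *trains*.

We first show that an interval of length $w$ contains, with probability tending to one, all the positions of both customers of some cut. Read the initial positions backwards from its midpoint until the first gap of length at least $L/\lambda$. For fixed $L$, the distance covered is of order $1/\lambda=o(w)$ in probability. By the strong Markov property, the input before this gap is Poisson, so (2.1) applies to the earlier of its two customers. The same bound holds for the centered partial sums of the later customer's service times. Except with probability $C_K/L^2$, both deviations are less than $L/(2\lambda)$, and then the pair is a cut. Let $\lambda\to0$ and then $L\to\infty$. By ergodicity, it also follows that all trains are finite for small $\lambda$.

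Take $1/\varepsilon$ to be an integer. Divide $\mathbb R$ into intervals $I_i$ of length $w$, so that $I$ is the union of $q/\varepsilon$ of them. Let $Z_i$ indicate that one of the nodes $1,\dots,h$ is crowded at a position in $I_i$. Let $Z_i'$ be the same indicator for the lossless system containing only the customers who start in $I_{i-1}\cup I_i\cup I_{i+1}$, with the same service times.

Suppose that $I_{i-1}$ and $I_{i+1}$ contain cuts as above. Then every train that visits $I_i$ has positions of diameter at most $3w$. Also $Z_i=Z_i'$. Indeed, deleting customers ahead of the left cut only makes the others on that side earlier, and deleting customers behind the right cut has no effect on those ahead of it.

The variables $Z_i'$ are 2-dependent, with mean at most $\varepsilon+o(1)$ by Lemma 4.7(b). Summing over the $q/\varepsilon+6$ intervals that make up the $3w$-neighborhood of $I$, we obtain

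$$\mathbb E\Big(\sum_iZ_i-q\Big)_+\le6\varepsilon+\sqrt{5(q+6\varepsilon)}+o(1).\tag{4.6}$$

Call a loss for the input $\Pi_0$ *good* if it occurs at a primary overflow in a train of diameter at most $3w$. Each $I_i$ contains at most $Z_i$ primary overflows. So those in wider trains have intensity $o(1/w)=o(h\rho)$. By Lemmas 4.7(a) and 4.8, the losses that are not good have intensity at most $(e(\varepsilon)+o(1))h\rho$.

Every node of the stationary system is empty between trains. By Lemma 3.1, so are the nodes of both systems fed by $B$. In each train, the number of points of $\Gamma$ therefore equals the number of losses for the input $B$, and we match them in order. These losses are also losses for the input $\Pi_0$.

At most $\sum_iZ_i$ points of $\Gamma\cap I$ are matched to good losses. The matching commutes with shifts, so it preserves intensity. The remaining points of $\Gamma\cap I$ thus have expected number at most $(e(\varepsilon)+o(1))q$. Combine this with (4.6) and let $\varepsilon\to0$. ∎

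### 4.4 Proof of Theorem 3.2

We first prove a lower bound with a linear loss term.

**Lemma 4.10.** *If $n/\tau\to\alpha\in(0,1)$, then $\Delta(\mathcal P_{(1-\alpha)\lambda},\Phi^n\mathcal P_\lambda)=o(\lambda)$.*

**Proof:** Fix $0<\delta<\min(\alpha,1/2)$ and an integer $q\ge1$. Put

$$K=5q\delta^{-5},\qquad h=\lfloor K\lambda^{-2}\rfloor,\qquad L=\lfloor(n-\delta\tau)/h\rfloor,\qquad n'=n-Lh\sim\delta\tau.$$

We construct subsets $B_i$ and $P_i$ of $\Pi_{ih}$ for $0\le i\le L$, starting from $B_0=P_0=\Pi_0$. In step $i$, the operators use the marks of nodes $ih+1,\dots,(i+1)h$.

Let $R$ be an independent thinning of $\Psi^hP_i$ with intensity $h\rho$, and put $P_{i+1}=\Psi^hP_i\setminus R$. By (B1) and induction, $R$ is Poisson, and $P_i$ is Poisson of rate $\lambda-ih\rho$.

Let $\Gamma=\Psi^hB_i\setminus\Phi^hB_i$, and take an independent grid of cells of length $q/(h\rho)$. Let $\Gamma'$ consist of the first $\min\{\Gamma(I),R(I),q\}$ points of $\Gamma$ in each cell $I$. Put

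$$B_{i+1}=\Psi^hB_i\setminus\Gamma'=\Phi^hB_i\cup(\Gamma\setminus\Gamma').$$

In each cell, $\Gamma\setminus\Gamma'$ has at most $(\Gamma(I)-q)_++(q-R(I))_+$ points. By Lemma 4.9, its intensity is at most $5h\rho/\sqrt q$ for small $\lambda$. Summing over $i$ and using (3.2),

$$\Delta(B_L,\Phi^{Lh}\Pi_0)\le5\lambda/\sqrt q.\tag{4.7}$$

An interval covers at most two cells partially, so $\Gamma'\preceq_{2q}R$. By Lemma 4.3(b) and induction, $P_L\preceq_{2qL}B_L$. The rate of $P_L$ is $\lambda'\sim(1-\alpha+\delta)\lambda$. Our choice of $K$ ensures that $2qL\le\delta^2n'\lambda'^2/2$ for small $\lambda$, and $n'\lambda'^2\to\infty$ by (3.3). Lemma 4.4 gives

$$\Delta(\mathcal P_{(1-2\delta)\lambda'},\Psi^{n'}B_L)=o(\lambda).$$

Since $B_L\subset\Pi_{Lh}$, Lemmas 3.1 and 4.7(a) give

$$\Delta(\Psi^{n'}B_L,\Phi^{n'}B_L)\le\ell(n')\le(\delta+o(1))\lambda.$$

Together with (4.7) and (3.2), these estimates yield

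$$\Delta(\mathcal P_{(1-\alpha)\lambda},\Phi^n\Pi_0)\le\big(3\delta+5/\sqrt q+o(1)\big)\lambda.$$

Let $q\to\infty$ and $\delta\to0$. ∎

We now prove the theorem. The case $\alpha=0$ follows from $\Phi^n\Pi_0\subset\Pi_n$ and Lemma 4.7(a).

For $\alpha>0$, divide the $n$ nodes into $L>\alpha$ stretches of nearly equal length. Define

$$x_0=1,\qquad x_{i+1}=x_i\Big(1-\frac\alpha Lx_i^b\Big).$$

Apply Lemma 4.10 to stretch $i$ with rate $x_i\lambda$, using (3.3). By (3.2) and the triangle inequality, $\Delta(\mathcal P_{x_L\lambda},\Phi^n\mathcal P_\lambda)=o(\lambda)$. The recursion is Euler's scheme for $f'=-f^{b+1}$, so $x_L\to f(\alpha)$ as $L\to\infty$. Hence

$$\Delta(\mathcal P_{\lambda f(n/\tau)},\Phi^n\mathcal P_\lambda)=o(\lambda),\tag{4.8}$$

uniformly for bounded $n/\tau$. This gives the second assertion and the lower bound in the first.

For the upper bound, let $h=\lfloor\lambda^{-2}\rfloor$ and $\mu_i=\lambda f(ih/\tau)$, where $(i+1)h\le n$. By (4.8), $\Phi^{ih}\mathcal P_\lambda$ can be coupled to contain a Poisson process of rate $\mu_i$, apart from a set of intensity $o(\lambda)$. Apply Lemma 4.8 to their intersection, with $\varepsilon$ arbitrarily small, and use Lemma 3.1. The losses in the next $h$ nodes have intensity at least $(1-o(1))h\rho(\mu_i)$, uniformly in $i$. By (3.3), the sum of these bounds is

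$$(1-o(1))\,\lambda\int_0^\alpha f(s)^{b+1}\,ds=\lambda(1-f(\alpha))-o(\lambda).\qquad∎$$

### 4.5 Proof of Theorem 1.1

*The upper bound.* Let $\bar\theta_k$ be the supremum of $\theta_k$ over all inputs. It is nonincreasing, and $\bar\theta_1\le1$.

Take independent cells of length $r\ge1$. Let $d_j$ be the intensity of the points of $A_j$ beyond the first $b$ in each cell. A cell with $v>b$ points contains at least $(v-b)/m$ disjoint groups of $m$ consecutive customers. By Lemma 4.2(b),

$$\theta_j-\theta_{j+2\lceil r^2\rceil}\ge c\,d_j\,r^2/\tau(1/r).$$

Suppose that $k\ge4\lceil r^2\rceil$. Summing over disjoint stretches of nodes, we find $j\in[k,2k]$ with $d_j\le C\bar\theta_k\tau(1/r)/k$. Delete the excess points of $A_j$, and add uniform points to the cells that have fewer than $b$. This gives a process $R$ with exactly $b$ points in each cell and

$$\Delta(A_j,R)\le C\,\bar\theta_k\,\tau(1/r)/k.\tag{4.9}$$

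Take $1/r=x\lambda_k^*$ with $x$ fixed. By (3.3), $r^2=o(k)$ and $\tau(1/r)/k\to bx^{-b}$. For $x$ large enough and all large $k$, (4.9) gives

$$\bar\theta_{2k}\le bx\lambda_k^*+\tfrac12\bar\theta_k.$$

Since $\lambda_k^*/\lambda_{2k}^*\to2^{1/b}<2$, it follows that $\bar\theta_k=O(\lambda_k^*)$.

Now fix $\eta\in(0,1/3)$ and $x>0$, and let $k'=\lfloor\eta k\rfloor$. Apply (4.9) with $k'$ in place of $k$, keeping $1/r=x\lambda_k^*$. We obtain $j\le2k'$ and a process $R$ of intensity $\mu=bx\lambda_k^*$ such that $\Delta(A_j,R)\le C_\eta x^{-b}\lambda_k^*$ for large $k$. Since $\Phi^{k'}R\subset\Psi^{k'}R$, Corollary 4.5 and (3.2) give

$$\Delta(A_{j+k'},\mathcal P_\mu)\le(C_\eta x^{-b}+o(1))\lambda_k^*.$$

At least $k-3k'$ nodes remain. Apply Theorem 3.2 to them, with $\alpha=(1-3\eta)(bx)^b/b$, and use $f(\alpha)\le(b\alpha)^{-1/b}$. All estimates are uniform in the input, so

$$\limsup_{k\to\infty}\frac{\bar\theta_k}{\lambda_k^*}\le(1-3\eta)^{-1/b}+C_\eta x^{-b}.$$

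Letting $x\to\infty$ and then $\eta\to0$ gives

$$\bar\theta_k\le(1+o(1))\lambda_k^*.\tag{4.10}$$

*The lower bound.* We first find a sparse Poisson process inside the output of a fixed number of nodes.

**Lemma 4.11.** *Let $A$ be almost surely nonempty, and let $\eta>0$. There is $n$ such that $\Delta(\mathcal P_\lambda,A_n)\le(\eta+o(1))\lambda$ as $\lambda\to0$.*

**Proof:** Let $\gamma_n$ be the Gamma$(n,1)$ density, and put $Y_n(t)=\sum_{s\in A}\gamma_n(t-s)$. The process $Y_1$ is stationary, integrable and almost surely positive. Also $Y_n=\gamma_{n-1}*Y_1$, and $\|\gamma_n(\cdot+s)-\gamma_n\|_1\to0$ for every $s$. By the mean ergodic theorem, $Y_n(0)$ converges in $L^1$ to an almost surely positive limit. Fix $c>0$ and $n$ with $\mathbb P(Y_n(0)<c)\le\eta$.

Let $p=\lambda/c$. Give each point of $A$ a Poisson$(p)$ number of copies, and move each copy forward by an independent Gamma$(n,1)$ variable. Given $A$, the resulting process $X$ is Poisson with intensity function $pY_n$. Hence

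$$\Delta(\mathcal P_\lambda,X)\le\mathbb E(\lambda-pY_n(0))_+\le\eta\lambda.$$

Let $B\subset A$ consist of the points that have exactly one copy, and for which no other point within distance $p^{-1/2}$ has a copy. Under the Palm law of $A$, the ratio $A[-L,L]/L$ stays bounded almost surely as $L\to\infty$. Thus $\iota(B)=p\,\iota(A)(1-o(1))$. So the points of $X$ that do not come from $B$ have intensity $o(\lambda)$.

Feed $B$ to the $n$ nodes, and use each customer's total service time as its displacement. A customer who finds the whole line empty leaves at its displaced time. Any customer has left or been lost once $b$ marks have occurred at each node in turn. The probability of not finding the line empty is therefore at most

$$\sum_{i\ge1}\mathbb P\big(\mathrm{Gamma}(bn,1)>ip^{-1/2}\big)\to0.$$

Hence $\Delta(X,\Phi^nB)=o(\lambda)$. Since $\Phi^nB\subset A_n$, the lemma follows. ∎

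Apply the lemma with $\lambda=x\lambda_k^*$, and apply Theorem 3.2 to the remaining $k-n$ nodes. By (3.2),

$$\limsup_{k\to\infty}\frac{\Delta(\mathcal P_{\lambda_k^*},A_k)}{\lambda_k^*}\le1-\frac{x}{(1+x^b)^{1/b}}+\eta x.$$

Let $\eta\to0$ and then $x\to\infty$. We get $\Delta(\mathcal P_{\lambda_k^*},A_k)=o(\lambda_k^*)$.

With (4.10), this shows that $\theta_k\sim\bar\theta_k\sim\lambda_k^*$, and hence that $\Delta(\mathcal P_{\theta_k},A_k)=o(\theta_k)$. The two processes have equal intensity, so in a nearly optimal coupling their symmetric difference has intensity $o(\theta_k)$. ∎

## Conclusion

A long line of exponential loss queues of capacity $b\ge2$ forgets both the law and the rate of its input. Its output is asymptotically Poisson with rate $\lambda_k^*$. The reason is a separation of scales. At density $\lambda$, the lossless dynamics restores local equilibrium over about $\lambda^{-2}$ nodes, while a fixed fraction of customers is lost only over $\tau(\lambda)\gg\lambda^{-2}$ nodes. For $b=2$ the separation is only logarithmic, and for $b=1$ it disappears.

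We have not treated general service laws. The comparisons of service times in Lemma 4.2 do not need exponential variables, but the monotone coupling and the time reversal do.
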